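# The forcing types of the powers of $\mathcal P(\omega)/\mathrm{fin}$

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: We determine which isomorphisms can hold between the completions of the finite powers of $\mathcal P(\omega)/\mathrm{fin}$. The possible patterns are exactly the congruences of the additive semigroup of positive integers, and each occurs with all these powers having distributivity number $\mathfrak c=\aleph_2$. In particular, $\mathcal P(\omega)/\mathrm{fin}$ can be forcing equivalent to its cube and not to its square. We also show that the sequence of distributivity numbers of Balcar, Pelant and Simon can have its first drop at any regular cardinal $\mu\geq\aleph_2$, while $\mathfrak c=\aleph_2$.

## Introduction

Let $B$ denote the forcing $\mathcal P(\omega)/\mathrm{fin}$, that is, the infinite subsets of $\omega$ ordered by $\subseteq^*$. Let $B^\lambda$ be its $\lambda$-th power with full support. The least number of dense open subsets of $B^\lambda$ whose intersection is not dense is called $\mathfrak h(\lambda)$. For finite $k$, the completion $\mathrm{r.o.}(B^k)$ is the regular open algebra of $(\omega^*)^k$, where $\omega^*=\beta\omega\setminus\omega$.

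These numbers go back to Balcar, Pelant and Simon [BPS]. Their base tree argument often identifies the algebra. If $\mathfrak t=\mathfrak h(1)$, all finite powers of $B$ are equivalent to one collapsing forcing. Likewise, every finite power with $\mathfrak h(k)=\aleph_1$ is equivalent to the $\sigma$-closed collapse of $\mathfrak c$ to $\aleph_1$. In [BPS, 4.14(2)] they left open how the non-increasing sequence $\langle\mathfrak h(\lambda):\lambda\geq1\rangle$ can behave; see also [HvM, §6].

Shelah and Spinas showed that the powers can differ. They obtained $\mathfrak h(2)<\mathfrak h(1)$ in the Mathias model [ShSp1], and a model of $\mathfrak h(n+1)<\mathfrak h(n)$ for each $n$ [ShSp2]. Relatives of $B$ have also been told apart by their distributivity numbers [Do], [FMShV], [BrG].

We take up two questions. Which finite powers of $B$ can be the same forcing? And how late can the sequence $\mathfrak h(\lambda)$ still drop?

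The relation $\mathrm{r.o.}(B^k)\cong\mathrm{r.o.}(B^{k'})$ is preserved when $1$ is added to both exponents. So it is a congruence on the positive integers. Such a congruence is either equality or, for some $1\le m<n$, the relation
$$k\sim_{m,n}k'\iff k=k'\ \text{ or }\ \big(k,k'\geq m\text{ and }k\equiv k'\bmod (n-m)\big).$$
In the models just mentioned, the period $n-m$ is $1$. We prove that **every congruence occurs**, even when all finite powers have the same distributivity number (Theorem 2.1).

For instance, $\sim_{1,3}$ gives
$$\mathrm{r.o.}(B)\cong\mathrm{r.o.}(B^3)\not\cong\mathrm{r.o.}(B^2).$$
Then $\mathrm{r.o.}(B)$ and $\mathrm{r.o.}(B^2)$ embed completely into each other without being isomorphic. This is the behaviour asked for in Tarski's cube problem. It was known for Boolean algebras built for the purpose [TK].

For the second question we show that the size of the continuum gives no bound at all. With $\mathfrak c=\aleph_2$, the first drop can occur at **any regular cardinal $\mu\geq\aleph_2$** (Theorem 2.2). We leave singular $\mu$ open. All our models satisfy $\mathfrak c=\aleph_2$, so sequences with more than two values are not treated here.

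The common tool is a ccc iteration in which we prescribe exactly which P-points of each intermediate model ever acquire a pseudo-intersection. It is suggested by Propositions 2.3 and 2.4 of [ShSp1], which determine this for Ramsey ultrafilters at most stages of cofinality $\omega_1$ of the Mathias iteration. Finite support iterations guided by $\diamondsuit$ were used for distributivity numbers by Brendle (see [Br]).

We shall use the following game of length $\omega_1$ on $B^\lambda$. Players I and II build a decreasing sequence of conditions, I moving first in every round. Player II wins if the sequence has no lower bound. By [ShSp1, Introduction], II has a winning strategy if and only if $\mathfrak h(\lambda)=\aleph_1$.

## 1. Towers and products of Mathias forcings

Ultrafilters are nonprincipal and on $\omega$. We write $f(U)=\{A:f^{-1}[A]\in U\}$. If $f$ is a permutation, $f(U)$ is a *copy* of $U$. Every nonprincipal image of a Ramsey ultrafilter is a copy of it.

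An infinite set *diagonalizes* a family if it is almost contained in each member. A *tower* is a $\subseteq^*$-decreasing sequence $T=\langle T_\xi:\xi<\omega_1\rangle$ of infinite sets that no set diagonalizes. A set $Z$ *splits* $Y$ if $Y\cap Z$ and $Y\setminus Z$ are both infinite.

Mathias forcing $Q(U)$ consists of the pairs $(s,A)$ with $s$ finite, $A\in U$ and $\max s<\min A$, ordered as usual. It is $\sigma$-centered and diagonalizes $U$. If $U$ is Ramsey, it adds a dominating real.

**Lemma 1.1.** *Let a ccc forcing $P$ be the union of an increasing sequence of complete suborders $P_n$, $n<\omega$. If each $P_n$ preserves the tower $T$, so does $P$.*

*Proof:* Suppose $p$ forces that $\dot X$ diagonalizes $T$. Choose $p_\xi\le p$ and $j_\xi$ with $p_\xi\Vdash\dot X\setminus j_\xi\subseteq T_\xi$. There are $n,j$ such that $p_\xi\in P_n$ and $j_\xi=j$ for uncountably many $\xi$. By the ccc, some $P_n$-generic $G_n$ contains uncountably many of these $p_\xi$.

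In $V[G_n]$, let $Y$ be the set of integers that some condition of $P/G_n$ forces into $\dot X$. Then $Y$ is infinite, and $Y\setminus j\subseteq T_\xi$ for uncountably many $\xi$. This is a contradiction. $\square$

The next lemma is a variant of [ShSp2, Lemma 1.2].

**Lemma 1.2.** *Let $U_i$, $i<r<\omega$, be pairwise non-isomorphic Ramsey ultrafilters, and let $A^i_a\in U_i$ for $a<\omega$. There are pairwise disjoint $H_i\in U_i$ with $H_i\subseteq A^i_0$ such that $b\in A^i_a$ whenever $b\in H_i$, $a<b$ and $a\in\bigcup_{i'}H_{i'}$.*

*Proof:* Choose $C_i\in U_i$ diagonalizing $\{A^i_a:a<\omega\}$. Partition $\omega$ into consecutive intervals $I_j$ such that $C_i\setminus A^i_a\subseteq\min I_{j+2}$ for all $i<r$ and $a\in I_j$. Let $\pi$ take the value $j$ on $I_j$.

The $2r$ ultrafilters $\pi(U_i)$ and $\pi(U_i)+1$ are distinct: for different $i$ they are non-isomorphic, and for the same $i$ they disagree about parity. So there are $J_i\in\pi(U_i)$ such that the $2r$ sets $J_i$, $J_i+1$ are pairwise disjoint.

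Take $H_i\in U_i$ contained in $C_i\cap A^i_0\cap\pi^{-1}[J_i]$ on which $\pi$ is one-to-one. For $a<b$ as in the statement, $\pi(b)\geq\pi(a)+2$. Hence $b\in A^i_a$. $\square$

**Lemma 1.3.** *Let $\mathcal U$ be a set of pairwise non-isomorphic Ramsey ultrafilters. Let $T$ be a tower contained in no copy of a member of $\mathcal U$. Then the finite support product of the $Q(U)$, $U\in\mathcal U$, preserves $T$.*

*Proof:* A name for a real involves only countably many factors. So by Lemma 1.1 we may assume $\mathcal U=\{U_i:i<r\}$. We use a rank argument in the style of [BD] and [ShSp2].

A *stem* is an $r$-tuple $s$ of finite sets. If $b$ exceeds all integers in $s$, let $s+_ib$ result from adding $b$ to the $i$-th set. Say that $s$ *favors* a statement if no condition with stem $s$ forces its negation. If $s+_ib$ favors a statement for $U_i$-many $b$, then so does $s$.

Let $\dot X$ name an infinite set, and put $Y_s=\{k:s\text{ favors }k\in\dot X\}$. For $j<\omega$, let $\mathrm{rk}_j(s)=0$ if $Y_s\not\subseteq j$. Let $\mathrm{rk}_j(s)\le\rho$ if for some $i$ we have $\mathrm{rk}_j(s+_ib)<\rho$ for $U_i$-many $b$.

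**Claim.** Every stem has a $j$-rank.

Suppose $s^*$ is unranked, and let $a_0$ bound its integers. Let $A^i_a$ be the set of $b>\max(a,a_0)$ such that $s+_ib$ is unranked for every unranked $s$ whose integers are at most $\max(a,a_0)$. Then $A^i_a\in U_i$. Apply Lemma 1.2, and consider the condition with stem $s^*$ and infinite parts $H_i$. Adding integers in increasing order, we see that all its extensions have unranked stems. But some extension forces a particular $k\geq j$ into $\dot X$, and its stem has rank $0$. This proves the Claim.

For each $j$ and $t$ with $\mathrm{rk}_j(t)=1$, fix $i$ and $f$ such that for $U_i$-many $b$, we have $f(b)\geq j$ and $t+_ib$ favors $f(b)\in\dot X$. Since $\mathrm{rk}_j(t)\neq0$, the function $f$ is not constant on a member of $U_i$. So $f(U_i)$ is a copy of $U_i$.

Choose $\xi$ so large that $T_\xi$ belongs to none of these countably many copies and almost contains no infinite $Y_s$. Suppose a condition $p$ with stem $s$ forces $\dot X\setminus j\subseteq T_\xi$. Then $Y_s\setminus j\subseteq T_\xi$, so $Y_s$ is finite. Increasing $j$, we may assume $\mathrm{rk}_j(s)\geq1$.

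A stem of rank $\rho>1$ has, for some $i$, $U_i$-many successors with rank in $[1,\rho)$. So we can extend $p$ to a condition whose stem $t$ has rank $1$. With $i,f$ as fixed for $j,t$, extend once more to a stem $t+_ib$ that favors $f(b)\in\dot X$, where $f(b)\geq j$ and $f(b)\notin T_\xi$. This extension forces $f(b)\notin\dot X$, a contradiction. $\square$

Let $M$ be an inner model. An *ultrafilter over $M$* is a nonprincipal ultrafilter $u$ of the algebra $\mathcal P(\omega)\cap M$; it need not belong to $M$. It is a *P-point over $M$* if for every sequence $\langle Z_j:j<\omega\rangle\in M$, some member of $u$ is split by no $Z_j$. The following argument comes from [ShSp1, §5].

**Lemma 1.4.** *Assume CH. In an extension of $V$ by a Knaster forcing, every P-point over $V$ belongs to $V$.*

*Proof:* Countable subsets of $V$ are covered by countable sets of $V$. So a P-point over $V$ is generated by a $\subseteq^*$-decreasing $\omega_1$-sequence of its members.

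Suppose $p$ forces that $\dot u\notin V$ is generated by such a sequence $\langle\dot a_\xi\rangle$. Let $p_\xi\le p$ force $\dot a_\xi=a_\xi$. Choose an uncountable $I$ such that the $p_\xi$, $\xi\in I$, are pairwise compatible. Then $\langle a_\xi:\xi\in I\rangle$ is $\subseteq^*$-decreasing. Some generic filter contains uncountably many $p_\xi$ with $\xi\in I$. In its extension, this ground model sequence generates $\dot u$, a contradiction. $\square$

## 2. Outline of the proofs

Throughout, the ground model $V$ is $L$. A $B^k$-generic filter is identified with its sequence $\bar U=\langle U_i:i<k\rangle$ of ultrafilters.

An ultrafilter is a *$P_{\aleph_2}$-point* if any $\aleph_1$ of its members are diagonalized by a member. Let $\Pi$ be the subspace of $\omega^*$ consisting of these points.

**Theorem 2.1.** *Let $\sim$ be a congruence on the additive semigroup of positive integers. In some ccc extension, $\mathfrak h(\omega)=\mathfrak c=\aleph_2$, and the following are equivalent for all positive integers $k,k'$:*

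1. *$k\sim k'$;*
2. *$\Pi^k$ and $\Pi^{k'}$ are homeomorphic;*
3. *$\mathrm{r.o.}(B^k)\cong\mathrm{r.o.}(B^{k'})$;*
4. *some generic extension by $B^k$ is also a generic extension by $B^{k'}$.*

**Theorem 2.2.** *Let $\mu\geq\aleph_2$ be regular. In some cofinality preserving extension, $\mathfrak c=\aleph_2$ and*
$$\mathfrak h(\lambda)=\aleph_2\ \text{ for }1\le\lambda<\mu,\qquad \mathfrak h(\lambda)=\aleph_1\ \text{ for }\lambda\geq\mu.$$

For Theorem 2.1 we make $\Pi$ into an algebra with a bijection $\Pi^m\to\Pi^n$, as in Jónsson and Tarski [JT]. To detect the possible numbers of generators we use a theorem of Leavitt [Le]:

> For $1\le m<n$ there is a ring $R$ with unit such that, for positive $k,k'$, the free right modules $R^k$ and $R^{k'}$ are isomorphic exactly when $k\sim_{m,n}k'$.

If $\sim$ is $\sim_{m,n}$, fix this ring. Fix also mutually inverse matrices $(a_{ij})$ and $(b_{ji})$ over $R$, of sizes $m\times n$ and $n\times m$. If $\sim$ is equality, let $R=\mathbb Z$ and delete every mention of $\Phi,\varphi_j,\psi_i$ below.

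*Terms* are built from variables $x_i$ and the following symbols:

- a constant $E$;
- a unary symbol for each permutation $f$ of $\omega$;
- $m$-ary symbols $\varphi_j$ for $j<n$, and $n$-ary symbols $\psi_i$ for $i<m$.

Terms can be evaluated in any set $X$ of ultrafilters that is closed under copies and has a distinguished point $E$ and a bijection $\Phi:X^m\to X^n$. The symbols $\varphi_j$ and $\psi_i$ denote the coordinates of $\Phi$ and $\Phi^{-1}$.

Let $R^{(\omega)}$ be the free right module with basis $e_0,e_1,\dots$. Each term gets a *label* $v(t)\in R^{(\omega)}$ by
$$v(x_i)=e_i,\qquad v(E)=0,\qquad v(f(t))=v(t),$$
$$v(\varphi_j(\bar t))=\sum_{i<m}v(t_i)a_{ij},\qquad v(\psi_i(\bar t))=\sum_{j<n}v(t_j)b_{ji}.$$

The theorems follow from the next two propositions.

**Proposition 2.3.** *There is a ccc extension $V[G]$ with $\mathfrak h(\omega)=\mathfrak c=\aleph_2$ and the following property. Let $0\le k<\omega$, and let $\bar U$ be $B^k$-generic over $V[G]$. In $V[G][\bar U]$, the space $\Pi$ contains the $U_i$ and a point $E\in V[G]$, and there is a homeomorphism $\Phi:\Pi^m\to\Pi^n$, such that:*

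*(a) every member of $\Pi$ is $t(\bar U)$ for some term $t$;*

*(b) $t(\bar U)=t'(\bar U)$ implies $v(t)=v(t')$.*

*Moreover, $E$ and $\Phi$ are defined from parameters in $V[G]$ by formulas that do not depend on $k$ or $\bar U$.*

**Proposition 2.4.** *There is an extension $V[G]$ by a ccc forcing of size $\aleph_2$ in which $\mathfrak c=\aleph_2$ and:*

*(a) $\mathfrak h(\lambda)=\aleph_2$ for every cardinal $\lambda\geq1$.*

*(b) There is $\sigma:B\times2\to B$, with $\sigma(A,e)\subseteq A$, having the following property. Suppose $\langle A_s:s\in2^{<\omega_1}\rangle$ is a family in $B$ with $A_t\subseteq^*\sigma(A_s,e)$ whenever $s^\frown e\subseteq t$. Then for some $z\in2^{\omega_1}$, the sequence $\langle A_{z\restriction\xi}:\xi<\omega_1\rangle$ is a tower.*

*Proof of Theorem 2.1:* Work in the model of Proposition 2.3. The case $k=0$ gives $\Pi^m\cong\Pi^n$. Since $\sim_{m,n}$ is the congruence generated by $(m,n)$, (1) implies (2).

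The space $\Pi$ is nonempty and closed under copies, so it is dense in $\omega^*$. Hence (2) implies (3). Clearly (3) implies (4).

Suppose $V[G][\bar U]=V[G][\bar U']$, where $\bar U$ is $B^k$-generic and $\bar U'$ is $B^{k'}$-generic. Both tuples lie in the same algebra $\Pi$. By (a) there are terms with
$$U'_j=t_j(\bar U)\quad(j<k'),\qquad U_i=s_i(\bar U')\quad(i<k).$$
Define homomorphisms $\rho:R^{k'}\to R^k$ and $\rho':R^k\to R^{k'}$ by $\rho(e_j)=v(t_j)$ and $\rho'(e_i)=v(s_i)$. Induction on $s$ gives $v(s(\bar t))=\rho(v(s))$.

The terms $s_i(\bar t)$ and $x_i$ have the same value at $\bar U$. So $\rho\rho'(e_i)=e_i$ by (b). By symmetry, $\rho'\rho$ is also the identity. Thus $R^k\cong R^{k'}$, and $k\sim k'$. $\square$

When $\sim$ is equality, the only values of terms are the copies of $E$ and of the $U_i$. That model has exactly one $P_{\aleph_2}$-point up to isomorphism, and forcing with $B^k$ adds exactly $k$ more.

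The next proof turns part (b) of Proposition 2.4, a statement about one coordinate, into a winning strategy for II on many coordinates. Galvin and Scheepers [GS] obtained such a transfer for games of length $\omega$ from large cardinals. Here we use Cohen subsets of $\mu$.

*Proof of Theorem 2.2:* Start in the model of Proposition 2.4, where $\mu^{<\mu}=\mu$. Let $C$ consist of the partial functions from $\mu^+\times\mu$ to $2$ of size less than $\mu$. Let $C_\eta$ consist of those whose domain lies in $\eta\times\mu$.

The forcing $C$ is ${<}\mu$-closed and $\mu^+$-cc. It preserves cofinalities and adds no $\omega_1$-sequences. Let $H:\mu^+\times\mu\to2$ be generic.

Let $\lambda<\mu$. Then $C$ does not change $B^\lambda$. Since $B^\lambda$ adds no $\omega_1$-sequences, $C$ is still closed under decreasing $\omega_1$-sequences after forcing with $B^\lambda$. So $C\times B^\lambda$ adds no $\omega_1$-sequences, and $\mathfrak h(\lambda)=\aleph_2$ in $V[G][H]$.

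It remains to give II a winning strategy on $B^\mu$. Suppose I plays $p_\xi$ in round $\xi$. By the chain condition, there is a least $\eta_\xi<\mu^+$ above all earlier $\eta_\zeta$ such that $p_\xi\in V[G][H\restriction(\eta_\xi\times\mu)]$. Player II answers with
$$i\longmapsto\sigma\big(p_\xi(i),H(\eta_\xi,i)\big).$$

Suppose $r\in C$ forces that some play following this strategy has a lower bound. By closure, we may assume that $r$ decides $\langle\eta_\xi:\xi<\omega_1\rangle$. We may also assume that there are $C_{\eta_\xi}$-names $\tau_\xi$ for members of $B^\mu$ which $r$ forces to be the moves of I. Choose $i<\mu$ such that no $(\eta_\xi,i)$ lies in $\mathrm{dom}(r)$.

In $V[G]$, recursively choose $r_s\in C_{\eta_\xi}$ and $A_s\in B$, for $s\in2^\xi$ and $\xi<\omega_1$, such that:

- $r_s$ extends $r\restriction(\eta_\xi\times\mu)$ and all $r_{s\restriction\zeta}$ with $\zeta<\xi$;
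- $r_s(\eta_\zeta,i)=s(\zeta)$ for $\zeta<\xi$;
- $r_s\Vdash\tau_\xi(i)=A_s$.

The first two demands are compatible. Indeed, the domain of $r_{s\restriction\zeta}$ lies in $\eta_\zeta\times\mu$, and on that set it already meets them.

For $z\in2^{\omega_1}$, consider the condition $r\cup\bigcup_\xi r_{z\restriction\xi}$. It forces that in coordinate $i$, player I plays the sets $A_{z\restriction\xi}$ and II plays the sets $\sigma(A_{z\restriction\xi},z(\xi))$. It also forces that these sets decrease and have a lower bound. As $C$ adds no reals, this is true in $V[G]$, for every $z$. That contradicts Proposition 2.4(b). $\square$

## 3. Iteration with prescribed ultrafilters

We consider finite support iterations $\langle P_\beta,\dot Q_\beta:\beta<\omega_2\rangle$ of the following kind. Write $V_\beta=V[G_\beta]$ and $V_{\omega_2}=V[G]$. For an ultrafilter $U$, write $U|\gamma=U\cap V_\gamma$, and use the same notation coordinatewise for tuples.

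In $V_\beta$ we choose a nonempty set $X_\beta$ of $\aleph_1$ admissible ultrafilters, closed under copies. The iterand $Q_\beta$ is the finite support product of the $Q(U)$, with one $U$ from each isomorphism class of $X_\beta$. Admissibility depends on the earlier choices, as follows.

**Definition 3.1.** Let $A\subseteq\omega$ be infinite.

- $A$ is *$\gamma$-thin* if it diagonalizes a member of $X_\gamma$.
- $A$ is *$\gamma$-wild* if there is $\langle Z_j:j<\omega\rangle\in V_\gamma$ such that $A\cap Y$ is finite for every $Y\in V_\gamma$ that is split by no $Z_j$.
- $A$ is *$\gamma$-settled* if it is $\gamma$-thin or $\gamma$-wild.

A Ramsey ultrafilter of $V_\beta$ is *admissible* if each of its copies in $V_\beta$ contains a $\gamma$-settled set for each $\gamma<\beta$.

The iterands, and hence all tails of the iteration, are Knaster. CH holds in $V_\beta$ for $\beta<\omega_2$, and $\mathfrak c=\aleph_2$ in $V[G]$. No reals first appear at a stage of uncountable cofinality. We code conditions so that $P_\beta\in L_{\omega_2}$ for $\beta<\omega_2$, and so that unions are taken at limits.

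A $\gamma$-wild set is almost disjoint from some member of any P-point over $V_\gamma$. This gives:

$(*)$ If $u$ is a P-point over $V_\gamma$ and a $\gamma$-settled set $A$ has infinite intersection with each member of $u$, then $u\in X_\gamma$ and $A$ diagonalizes $u$.

A tuple $\bar U$ of ultrafilters *passes through* $\gamma$ if each $U_i|\gamma$ belongs to $X_\gamma$. Let $\alpha\le\omega_2$ have uncountable cofinality. A tuple of ultrafilters over $V_\alpha$ is *cofinal* if it passes through unboundedly many $\gamma<\alpha$.

**Lemma 3.2.**

*(a) Suppose $U$ is admissible in $V_\beta$, $\gamma<\beta$, and $U|\gamma$ is a P-point over $V_\gamma$. Then $U|\gamma\in X_\gamma$, and a member of $U$ diagonalizes it.*

*(b) A cofinal ultrafilter over $V_\alpha$ is a P-point over $V_\alpha$. If $\alpha<\omega_2$ and it belongs to $V_\alpha$, it is admissible.*

*(c) Every infinite $A\subseteq\omega$ in $V_\gamma$ has a $\gamma$-thin subset in $V_{\gamma+1}$.*

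*(d) Let $\langle A_\xi:\xi<\omega_1\rangle$ be $\subseteq^*$-decreasing, where $A_\xi$ is $\gamma_\xi$-thin and the $\gamma_\xi$ strictly increase to $\alpha$. Then the subsets of $\omega$ in $V_\alpha$ that almost contain some $A_\xi$ form a cofinal ultrafilter over $V_\alpha$.*

*Proof:* Part (a) follows from $(*)$.

For (b), any sequence of sets, coloring or permutation in $V_\alpha$ lies in $V_\gamma$ for arbitrarily large $\gamma<\alpha$ through which the ultrafilter passes. Its restriction to such a $V_\gamma$ is admissible and supplies the required set.

For (c), some member of $X_\gamma$ contains $A$, and $Q_\gamma$ diagonalizes it.

In (d), the restriction of the family to $V_{\gamma_\xi}$ is the member of $X_{\gamma_\xi}$ diagonalized by $A_\xi$. $\square$

The next lemma is the basis of both constructions. It applies to each initial segment of an iteration, so part (c) also shows that the iteration can always be continued.

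**Lemma 3.3.** *Let $\beta\le\omega_2$.*

*(a) For $\gamma<\beta$, a P-point over $V_\gamma$ is diagonalized in $V_\beta$ if and only if it belongs to $X_\gamma$.*

*(b) For $\gamma<\beta$, every infinite subset of $\omega$ in $V_\beta$ has a $\gamma$-settled subset in $V_\beta$.*

*(c) If $\beta<\omega_2$, then given at most $\aleph_1$ ultrafilters in $V_\beta$, there is an admissible ultrafilter isomorphic to none of them.*

*Proof:* (a) The members of $X_\gamma$ are diagonalized by $Q_\gamma$. For the converse, Lemma 1.4 lets us restrict attention to P-points $u\in V_\gamma\setminus X_\gamma$. Such a $u$ is generated by a tower $T$ of $V_\gamma$.

No member of $X_\gamma$ contains $T$. By 3.2(a), neither does any member of $X_\delta$ for $\delta>\gamma$. So $T$ remains a tower, by induction along the iteration. Use Lemma 1.3 at successor stages and Lemma 1.1 at limits of countable cofinality. The other limits add no new reals.

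(b) Work in $V_\beta$, and let $A$ be infinite.

*Case 1: Some infinite $A'\subseteq A$ is split by no set of $V_\gamma$.* Then $A'$ diagonalizes an ultrafilter $u$ over $V_\gamma$. If $u$ is a P-point over $V_\gamma$, then $A'$ is $\gamma$-thin by (a). Otherwise, a sequence witnessing that $u$ is not a P-point shows that $A'$ is $\gamma$-wild.

*Case 2: Otherwise.* Countably many sets from $V_\gamma$ then split $A$ into a full binary tree of infinite pieces. By the ccc, they all occur in one sequence $\langle Z_j\rangle\in V_\gamma$.

Let $c(a)\in2^\omega$ be the characteristic function of $\{j:a\in Z_j\}$. The compact set of cluster points of $\langle c(a):a\in A\rangle$ is infinite. Let $y$ be a non-isolated point of it. Note that if an infinite $Y\in V_\gamma$ is split by no $Z_j$, then $c$ converges along $Y$ to a point of $V_\gamma$.

If $y\notin V_\gamma$, any infinite subset of $A$ along which $c$ converges to $y$ is therefore $\gamma$-wild.

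Suppose $y\in V_\gamma$. Let $S_i$ be the set of $a$ such that $c(a)$ first differs from $y$ at $i$. Then $A\cap S_i$ is infinite for infinitely many $i$. Let $d$ dominate $V_\gamma$, and for these $i$ pick $a_i\in A\cap S_i$ above $d(i)$.

We check that $\{a_i\}$ is $\gamma$-wild. Let $Y$ be as above. If its limit is not $y$, it contains only finitely many $a_i$, because $c(a_i)\to y$. If its limit is $y$, then each $Y\cap S_i$ is finite, and $d$ eventually bounds these sets. Again $Y$ contains only finitely many $a_i$.

(c) By CH there is a decreasing $\omega_1$-sequence in $B$ meeting any $\aleph_1$ given dense open sets. Use the following ones:

- for each coloring of pairs, its homogeneous sets, modulo finite;
- for each $\gamma<\beta$ and permutation $f$, the sets $A$ such that $f[A]$ is $\gamma$-settled;
- for each copy of a given ultrafilter, the sets outside it.

The second kind is dense by (b). The sequence generates the required ultrafilter. $\square$

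## 4. Proof of Proposition 2.3

Together with $X_\beta$, we construct in $V_\beta$ a point $E_\beta\in X_\beta$ and a bijection $\Phi_\beta:X_\beta^m\to X_\beta^n$.

An $m$-tuple $\bar U$ and an $n$-tuple $\bar U'$ *match below $\beta$* if they pass through the same ordinals $\gamma<\beta$, and $\Phi_\gamma(\bar U|\gamma)=\bar U'|\gamma$ for these $\gamma$. We require:

**(A)** $E_\gamma\subseteq E_\beta$ for $\gamma<\beta$, and each $\bar U\in X_\beta^m$ matches $\Phi_\beta(\bar U)$ below $\beta$.

**(B)** If $\mathrm{cf}(\beta)\ne\omega_1$, there is a map $v_\beta:X_\beta\to R^{(\omega)}$ that is constant on isomorphism classes, takes every value $e_i$, and sends $E_\beta$ to $0$. Moreover,
$$\Phi_\beta(\bar U)=\bar U'\ \Longrightarrow\ v_\beta(U'_j)=\sum_{i<m}v_\beta(U_i)a_{ij}\quad\text{for }j<n.$$

**Lemma 4.1.** *Suppose $\beta<\omega_2$, $\mathrm{cf}(\beta)\neq\omega_1$, and (A) holds below $\beta$. Let $\bar U$ be an $m$-tuple of admissible ultrafilters of $V_\beta$. There are infinite sets $Y_j\in V_\beta$, $j<n$, such that every $n$-tuple $\bar U'$ of ultrafilters of $V_\beta$ with $Y_j\in U'_j$ matches $\bar U$ below $\beta$. The same holds with the roles of $m$ and $n$ exchanged.*

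*Proof:* The two statements are symmetric. Let $J$ be the set of $\gamma<\beta$ through which $\bar U$ passes. For $\gamma\in J$ put $\bar W^\gamma=\Phi_\gamma(\bar U|\gamma)$. By (A), these tuples increase with $\gamma$. Let
$$F_j=\bigcup_{\gamma\in J}W_j^\gamma,\qquad \delta=\sup\{\gamma+1:\gamma\in J\}.$$

If $\mathrm{cf}(\delta)=\omega_1$, then $\delta<\beta$, and 3.2(a),(b) give $\delta\in J$, which is absurd. So $J$ is empty, has a maximum, or has a cofinal sequence $\gamma_0<\gamma_1<\cdots$.

In each case $F_j$ is diagonalized in $V_\beta$. This is clear in the first two cases. In the third, $W_j^{\gamma_{r+1}}$ contains a set diagonalizing $W_j^{\gamma_r}$, and we diagonalize these countably many members of $F_j$. For $j>0$, let $Y_j$ diagonalize $F_j$.

We choose $Y_0$ more carefully. Let $\varepsilon\in[\delta,\beta]$ be least such that some $Y\in V_\varepsilon$ diagonalizes $F_0$. In $V_\varepsilon$, partition such a $Y$ into infinite sets $Z_r$, $r<\omega$. Since $\mathrm{cf}(\beta)\neq\omega_1$, some $d\in V_\beta$ dominates every $V_\gamma$ with $\gamma<\beta$. Let $Y_0$ contain one point above $d(r)$ from each $Z_r$.

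A set split by no $Z_r$ is almost contained in one $Z_r$ or almost disjoint from each. It follows that $Y_0$ is $\gamma$-wild whenever $\varepsilon\le\gamma<\beta$.

Now suppose $Y_j\in U'_j$ for all $j$. Then $\bar U'|\gamma=\bar W^\gamma$ for $\gamma\in J$. Assume that $\bar U'$ also passes through some $\gamma\in\beta\setminus J$.

If $\gamma<\delta$, take $\gamma'\in J$ above $\gamma$. Then $\bar W^{\gamma'}$ passes through $\gamma$. By (A) so does $\bar U|\gamma'$, a contradiction.

If $\gamma\geq\delta$, then by 3.2(a), $U'_0|\gamma$ contains a set diagonalizing $U'_0|\zeta$ for each $\zeta<\delta$. A countable cofinal set of such $\zeta$ suffices, so $F_0$ is diagonalized in $V_\gamma$. Hence $\gamma\geq\varepsilon$. But then $Y_0\in U'_0$ is $\gamma$-wild, although $U'_0|\gamma$ is a P-point. $\square$

**Stages with $\mathrm{cf}(\beta)\neq\omega_1$.** Call an admissible ultrafilter *new* if it is isomorphic to none chosen so far at this stage. We make only $\aleph_1$ choices. So by 3.3(c), after passing to a copy, any given infinite set belongs to a new ultrafilter.

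As in Lemma 4.1, some set diagonalizes $\bigcup_{\gamma<\beta}E_\gamma$. Choose an admissible $E_\beta$ containing this set, and label it $0$. For each $i<\omega$, choose a new ultrafilter and label it $e_i$. Let $X^0$ consist of the copies of these ultrafilters, labelled accordingly, and let $\Phi^0$ be empty.

Suppose $\Phi^r$ is a partial injection from $(X^r)^m$ to $(X^r)^n$. For each $m$-tuple from $X^r$ outside its domain, use Lemma 4.1 to choose a matching $n$-tuple of new ultrafilters as its image. For each $n$-tuple from $X^r$ outside its range, choose a matching $m$-tuple of new ultrafilters as its preimage.

Label the new ultrafilters using $(a_{ij})$ and $(b_{ji})$ respectively. No conflict arises, since they are pairwise non-isomorphic and lie outside $X^r$. Closing under copies gives $X^{r+1}$, and $\Phi^{r+1}$ is again a partial injection. The unions over $r<\omega$ satisfy (A) and (B).

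**Operations on cofinal tuples.** Let $\alpha\le\omega_2$ have uncountable cofinality, and assume (A) below $\alpha$. Put $E_\alpha=\bigcup_{\gamma<\alpha}E_\gamma$. For a cofinal $m$-tuple $\bar W$ over $V_\alpha$, define, coordinatewise,
$$\Phi_\alpha(\bar W)=\bigcup\{\Phi_\gamma(\bar W|\gamma):\gamma<\alpha,\ \bar W\text{ passes through }\gamma\}.\tag{1}$$
By (A), this is a cofinal $n$-tuple that matches $\bar W$ below $\alpha$. The same formula with $\Phi_\gamma^{-1}$ defines the inverse map.

Let $\bar U$ be cofinal. By induction on terms $t\in V_\alpha$, the value $t(\bar U)$ is defined and satisfies
$$t(\bar U)|\gamma=t(\bar U|\gamma)\in X_\gamma\quad\text{if }t\in V_\gamma\text{ and }\bar U\text{ passes through }\gamma<\alpha.\tag{2}$$
Here the right side is computed in $X_\gamma$. In particular, finitely many values of terms at $\bar U$ form a cofinal tuple.

**Stages with $\mathrm{cf}(\beta)=\omega_1$.** Before starting, fix a $\diamondsuit$-sequence on $S^2_1=\{\beta<\omega_2:\mathrm{cf}(\beta)=\omega_1\}$ that guesses subsets of $L_{\omega_2}$. Conditions and nice names for reals lie in $L_{\omega_2}$. So in the usual way this sequence provides a *guess* in each $V_\beta$, $\beta\in S^2_1$, with the following property.

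> In $V[G]$, let $k\le\omega$ and $p\in B^k$, and let $\langle D_\xi:\xi<\omega_2\rangle$ be dense open subsets of $B^k$. For stationarily many $\beta\in S^2_1$, the guess is $(k,p,\langle D_\xi\cap V_\beta:\xi<\beta\rangle)$, and these sets are dense open in the $B^k$ of $V_\beta$.

Suppose the guess at $\beta$ consists of some $k\le\omega$, a condition $p\in B^k$ and a $\beta$-sequence of dense open sets. If it does not, take $k=0$.

In $V_\beta$, build a decreasing $\omega_1$-sequence below $p$ that meets the guessed sets. By 3.2(c), we can arrange that for unboundedly many $\gamma<\beta$, some member of the sequence has all its coordinates $\gamma$-thin. The sequence generates a cofinal $k$-tuple $\bar U^\beta$. Put
$$X_\beta=\{t(\bar U^\beta):t\in V_\beta\text{ a term in the variables }x_i,\ i<k\}.$$
This set has size $\aleph_1$ and is closed under copies. Its members are admissible by 3.2(b). Formula (1) gives a bijection $X_\beta^m\to X_\beta^n$ satisfying (A). The construction is complete.

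**Lemma 4.2.** *In $V[G]$, $\mathfrak h(\omega)=\aleph_2$.*

*Proof:* Given $p\in B^\omega$ and $\aleph_1$ dense open sets, choose $\beta$ at which they are all guessed. A condition that diagonalizes $\bar U^\beta$ coordinatewise lies below $p$ and in each of the sets. $\square$

Now let $k<\omega$, and let $\bar U$ be $B^k$-generic over $V[G]$. By Lemma 4.2, no $\omega_1$-sequences are added. Put $E=E_{\omega_2}$, and let $\Phi$ be given by (1) with $\alpha=\omega_2$. These definitions do not mention $k$ or $\bar U$.

**Lemma 4.3.** *The tuple $\bar U$ is cofinal, and every $t(\bar U)$ is a $P_{\aleph_2}$-point. If $t(\bar U)=t'(\bar U)$, then $v(t)=v(t')$.*

*Proof:* Let $q\in B^k$, and let $\gamma$ be a successor ordinal with $q\in V_\gamma$. For each $i<k$, some member of $X_\gamma$ with label $e_i$ contains $q(i)$. Some extension of $q$ diagonalizes these ultrafilters coordinatewise. So by genericity, there are unboundedly many successors $\gamma$ such that $\bar U$ passes through $\gamma$ and $v_\gamma(U_i|\gamma)=e_i$ for all $i$.

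For such $\gamma$ and $t\in V_\gamma$, condition (B) gives $v_\gamma(t(\bar U|\gamma))=v(t)$, by induction on $t$. Together with (2), this proves the last assertion.

Any $\aleph_1$ members of $t(\bar U)$ lie in some $V_\gamma$ through which $t(\bar U)$ passes. It also passes through a larger ordinal. So by 3.2(a) it contains a set diagonalizing them. $\square$

**Lemma 4.4.** *Every $P_{\aleph_2}$-point of $V[G][\bar U]$ has the form $t(\bar U)$.*

*Proof:* Work in $V[G]$. Suppose $p\in B^k$ forces that $\dot W$ is a $P_{\aleph_2}$-point different from every $t(\bar U)$. The following $\aleph_2$ sets are open and dense below $p$:

- for each sequence $\bar Z=\langle Z_j:j<\omega\rangle$, the conditions forcing $Y\in\dot W$ for some particular $Y$ split by no $Z_j$;
- for each term $t$, the conditions forcing $A\in\dot W\setminus t(\bar U)$ for some particular $A$.

Add to each set the conditions incompatible with $p$, and enumerate the sets as $\langle D_\xi:\xi<\omega_2\rangle$.

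For all $\beta\in S^2_1$ in some club, two things hold. The sets attached to $\bar Z,t\in V_\beta$ have indices below $\beta$. And for conditions of $V_\beta$ in these sets that are compatible with $p$, the witnesses $Y,A$ can be found in $V_\beta$. Choose such a $\beta$ at which $(k,p,\langle D_\xi\rangle)$ is guessed. Let $q$ diagonalize $\bar U^\beta$ coordinatewise.

Then $q\le p$. By the dense sets of the first kind, $q$ decides $\dot W|\beta$ to be some $u\in V[G]$, and $u$ is a P-point over $V_\beta$.

Now $|u|=\aleph_1$, the name $\dot W$ is forced to be a $P_{\aleph_2}$-point, and $B^k$ adds no reals. Hence $u$ is diagonalized in $V[G]$. By Lemma 3.3(a), $u\in X_\beta$. Thus $u=t(\bar U^\beta)$ for some $t\in V_\beta$.

The condition $q$ forces $\bar U|\beta=\bar U^\beta$. By (2) it forces
$$t(\bar U)|\beta=u=\dot W|\beta.$$
But by the dense set attached to $t$, it forces $A\in\dot W\setminus t(\bar U)$ for some $A\in V_\beta$. This is a contradiction. $\square$

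By Lemmas 4.3 and 4.4, every finite tuple from $\Pi$ is cofinal, and $\Phi$ is a bijection from $\Pi^m$ onto $\Pi^n$. It remains to check continuity.

Suppose $A$ belongs to the $j$-th coordinate of $\Phi(\bar W)$. Choose $\gamma$ through which $\bar W$ passes, with $A\in V_\gamma$. Choose $Y_i\in W_i$ diagonalizing $W_i|\gamma$. If $\bar W'\in\Pi^m$ and $Y_i\in W'_i$ for all $i$, then $\bar W'|\gamma=\bar W|\gamma$. By (1), $A$ belongs to the $j$-th coordinate of $\Phi(\bar W')$.

The same argument applies to $\Phi^{-1}$. This proves Proposition 2.3. $\square$

## 5. Proof of Proposition 2.4

We use another iteration of the kind described in §3. If $\mathrm{cf}(\alpha)\neq\omega_1$, let $X_\alpha$ consist of the copies of one admissible ultrafilter.

If $\mathrm{cf}(\alpha)=\omega_1$, then $V_\alpha$ contains a cofinal ultrafilter, by 3.2(c),(d). In $V_\alpha$, choose a transitive $N_\alpha\prec H(\omega_2)$ of size $\aleph_1$ that contains such an ultrafilter, $\alpha$, $G_\alpha$ and all reals. Let $X_\alpha$ be the set of all cofinal ultrafilters over $V_\alpha$ that belong to $N_\alpha$. This set is closed under copies, and its members are admissible by 3.2(b).

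**Lemma 5.1.** *In $V[G]$, $\mathfrak h(\lambda)=\aleph_2$ for every $\lambda\geq1$.*

*Proof:* We use condensation, as in the constructions of Kurepa trees and of $\diamondsuit^+$ in $L$ (see [De]).

Let $p\in B^\lambda$, and let $D_\xi$, $\xi<\omega_1$, be dense open. Take a large regular $\chi$, and let $\mathfrak A=(L_\chi[G],\in,G)$. Its universe is $H(\chi)$, and it has a definable well-ordering. Put
$$a=\big(\lambda,\ p,\ \langle D_\xi:\xi<\omega_1\rangle,\ \langle P_\gamma,X_\gamma:\gamma<\omega_2\rangle\big).$$
For $M\prec\mathfrak A$ and $i<\lambda$, let
$$M[i]=\{F(i):F\in M\text{ is a function with domain }\lambda\}.$$

We define $M_\xi$ and $p_\xi$ for $\xi<\omega_1$ by recursion, writing $h_\xi=\langle(M_\zeta,p_\zeta):\zeta<\xi\rangle$.

- $M_\xi$ is the set of elements definable in $\mathfrak A$ from $a$, $h_\xi$ and countable ordinals.
- $p_\xi$ is the least member of $D_\xi$, below $p$ and all earlier $p_\zeta$, such that for each $i<\lambda$, the set $p_\xi(i)$ is $\gamma$-thin for some $\gamma\geq\sup(M_\xi[i]\cap\omega_2)$.

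Such a condition exists by $\sigma$-closure and 3.2(c), since $|M_\xi[i]|=\aleph_1$. It suffices to show, for each $i<\lambda$, that $\langle p_\xi(i):\xi<\omega_1\rangle$ is diagonalized.

Fix $i$, and let $M=\bigcup_\xi M_\xi[i]$. It contains $i$ and includes every $M_\xi$. Also $M\prec\mathfrak A$. Indeed, if $F_1,\dots,F_r\in M_\xi$, then $M_\xi$ contains the function sending $j<\lambda$ to the least witness, if any, of a given formula with parameters $F_1(j),\dots,F_r(j)$.

Let $\alpha=M\cap\omega_2$. Let $\gamma_\xi$ be the least $\gamma$ as in the choice of $p_\xi$, for the coordinate $i$. Then $\gamma_\xi\in M_{\xi+1}[i]$. So the $\gamma_\xi$ strictly increase to $\alpha$, and $\mathrm{cf}(\alpha)=\omega_1$.

The set $M\cap L_{\omega_2}$ is transitive, and $G\cap M=G_\alpha$. By condensation, the transitive collapse $\pi$ therefore maps $M$ onto a structure
$$\bar{\mathfrak A}=(L_\beta[G_\alpha],\in,G_\alpha).$$
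This structure regards $\alpha$ as $\omega_2$. So $\beta<\nu$, where $\nu$ is least such that $L_\nu[G_\alpha]$ contains a surjection from $\omega_1$ onto $\alpha$.

The ordinal $\nu$ is below $\omega_2$ and is definable from $\alpha$ and $G_\alpha$. Thus $\nu\in N_\alpha$. By transitivity and elementarity, $\bar{\mathfrak A}$ and all its elements belong to $N_\alpha$.

Since $M_\xi\in M$ and $M_\xi\subseteq M$, we have $\pi(M_\xi)=\pi[M_\xi]$. This is the set of elements definable in $\bar{\mathfrak A}$ from $\pi(a)$, $\pi(h_\xi)$ and countable ordinals. Moreover, $p_\xi$ is defined from $a,h_\xi,M_\xi$ by a fixed formula.

It follows that $\langle(\pi(M_\xi),\pi(p_\xi)):\xi<\omega_1\rangle$ results from running our recursion over $\bar{\mathfrak A}$ with parameter $\pi(a)$. That recursion can be carried out in $H(\omega_2)^{V_\alpha}$, so its result belongs to $N_\alpha$.

Finally, $\pi$ fixes reals, so $p_\xi(i)=\pi(p_\xi)(\pi(i))$. Hence $\langle p_\xi(i):\xi<\omega_1\rangle\in N_\alpha$. By 3.2(d), this sequence generates a cofinal ultrafilter over $V_\alpha$. That ultrafilter belongs to $N_\alpha$, hence to $X_\alpha$, and $Q_\alpha$ diagonalizes it. $\square$

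This proves part (a). For part (b), given $A\in B$, let $\gamma(A)$ be least with $A\in V_{\gamma(A)}$. By 3.2(c), choose disjoint $\gamma(A)$-thin subsets $\sigma(A,0)$ and $\sigma(A,1)$ of $A$, both in $V_{\gamma(A)+1}$.

Let $\langle A_s\rangle$ be as in (b), and suppose that every branch is diagonalized. The tree $2^{<\omega_1}\cap V$ has size $\aleph_1$. So some $\delta<\omega_2$ bounds $\gamma(A_s)$ for all $s$ in this tree.

Let $z\in2^{\omega_1}\cap V$. No infinite set of $V_\gamma$ is almost contained in a $\gamma$-thin set. Hence the ordinals $\gamma(A_{z\restriction\xi})$ strictly increase, with supremum $\alpha(z)\le\delta$.

By 3.2(d), the sets $\sigma(A_{z\restriction\xi},z(\xi))$ generate a cofinal ultrafilter $u_z$ over $V_{\alpha(z)}$. It is diagonalized by assumption. So $u_z\in X_{\alpha(z)}$, by 3.2(b) and 3.3(a).

If $z\neq z'$, then $u_z$ and $u_{z'}$ contain the two disjoint sets chosen where $z$ and $z'$ first differ. We have thus found $\aleph_2$ distinct members of $\bigcup_{\alpha\le\delta}X_\alpha$, a set of size $\aleph_1$. This contradiction proves Proposition 2.4. $\square$
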